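\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\Reg}{\operatorname{Reg}}\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\sm}{\operatorname{softmax}}
\newcommand{\eps}{\varepsilon}

\title{Truthful Online Learning for Forward-Looking Experts\\ with Arbitrary Beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}

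\begin{document}
\maketitle

\begin{abstract}
In online learning with strategic experts, each expert chooses her forecasts to maximize her chance of being selected later. \citet{freeman} asked whether a no-regret algorithm can be truthful for experts who look more than one round ahead. The known positive answers assume that experts believe the rounds to be independent. We settle the question without this assumption. With $N$ experts who look $H$ rounds ahead, the optimal regret of an exactly truthful mechanism over $T$ rounds is $\Theta(\min\{T,\sqrt{T\log N}+H\log N\})$. Thus truthfulness is free up to $H=\sqrt{T/\log N}$, and it forces linear regret when the lookahead is unrestricted. For experts with a known discount factor $\gamma$, the optimal regret is $\Theta(\min\{T,\sqrt{T\log N/(1-\gamma)}\})$. If $\gamma$ is only known to lie in an interval, exact truthfulness again forces linear regret. In that case we show that the optimal non-strategic regret is compatible with a gain from misreporting of $\exp(-\Omega(\sqrt T))$, for fixed $N$ and $\gamma$, and that the order of this exponent is optimal. Our lower bounds build on the peeling lemma that \citet{gokul} proved for truthful calibration measures.
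\end{abstract}

\tableofcontents

\section{Introduction}

A platform that relies on human or algorithmic forecasters must keep deciding whom to trust. No-regret algorithms solve this problem when the forecasts are given. In practice, forecasters value being selected, and they choose their reports with the algorithm in mind \citep{roughgarden,freeman}. A mechanism is \emph{truthful} if each expert maximizes her chance of selection by reporting her actual belief.

\citet{freeman} gave a truthful mechanism with the optimal regret $O(\sqrt{T\log N})$ for \emph{myopic} experts, who care only about the next round. They left open the case of forward-looking experts. \citet{frongillo} then obtained $O(\sqrt T)$ regret, for fixed $N$, with an approximately truthful mechanism. \citet{komiyama} obtained exact truthfulness with regret $O(\sqrt{TN}\log T)$.

Both answers assume that every expert believes the rounds to be independent. An expert in that model learns nothing from today's outcome about tomorrow's outcome or about her rivals. This excludes forecasts of weather, prices, or the games of a season. It also excludes an expert who learns an unknown parameter from data. The next example shows why the assumption matters for incentives.

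\begin{example}\label{ex:intro}
An expert forecasts two binary outcomes $y_1,y_2$. Report $r_t$ earns the score $g_t=1-(r_t-y_t)^2$, and she is then selected with probability $g_1g_2$. If she believes that the outcomes are independent, her expected payoff factors, and honest reports are optimal.

Now suppose that $y_1$ is a fair coin. If $y_1=1$, then $y_2$ is certain. If $y_1=0$, then $y_2$ is another fair coin. Her best second-round score is $1$ in the first case and $3/4$ in the second. She therefore chooses $r_1$ to maximize
\[
\tfrac12\bigl(1-(1-r_1)^2\bigr)+\tfrac38\bigl(1-r_1^2\bigr),
\]
and reports $4/7$ in place of $1/2$. She shifts her forecast toward the outcome after which her score is worth more.
\end{example}

Every learning algorithm makes the value of a score depend on what happens next. It is therefore not clear whether learning is compatible with truthfulness for general beliefs. We answer this question and determine the optimal regret up to constant factors.

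\subsection{Our Contributions}

Our first result is a lower bound (Section~\ref{sec:impossibility}). A mechanism that is truthful for experts who look $H$ rounds ahead has regret $\Omega(\min\{T,H\log N\})$. In particular, the guarantee of \citet{komiyama} cannot be extended to general beliefs with any sublinear regret. Linear regret is also unavoidable if the mechanism must be truthful for every discount factor in some interval, however impatient those experts are.

Our second result quantifies this impossibility (Section~\ref{sec:quantitative}). For every $\gamma_0>0$, a mechanism with regret $R<T/80$ lets an expert with some discount factor at most $\gamma_0$ gain $\exp(-O(R))$ by misreporting.

Our third result is a mechanism that matches both bounds (Section~\ref{sec:mechanism}). It is strictly truthful for lookahead $H$ under arbitrary beliefs, and its regret is at most
\[
\sqrt{2T\ln N}+5H\ln N .
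\]
The obvious way to neutralize foresight is to ignore the last $H$ rounds. That approach has regret $\Theta(\sqrt{HT\log N})$ \citep{weinberger}, so it turns an additive cost into a multiplicative one. Our mechanism also limits the gain of an expert with discount factor $\gamma$ to $\gamma^H/(1-\gamma)$, without knowing $\gamma$. For fixed $N$, this matches the exponent in our second result.

Our fourth result treats a single known discount factor $\gamma<1$ (Section~\ref{sec:discount}). Exact truthfulness is then compatible with no regret, but the effective horizon $1/(1-\gamma)$ enters multiplicatively. Table~\ref{tab:results} summarizes the optimal rates.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}ll@{}}
\toprule
Exact truthfulness is required for & Optimal regret\\
\midrule
all preferences over the next $H$ rounds & $\Theta\bigl(\min\{T,\sqrt{T\log N}+H\log N\}\bigr)$\\
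one known discount factor $\gamma<1$ & $\Theta\bigl(\min\{T,\sqrt{T\log N/(1-\gamma)}\}\bigr)$\\
all discount factors in an interval & $\Theta(T)$\\
\bottomrule
\end{tabular}
\caption{Optimal regret under arbitrary beliefs. The hidden constants are absolute.}
\label{tab:results}
\end{table}

\subsection{Related Work}

\paragraph{Strategic experts.}
\citet{roughgarden} introduced online prediction with experts who maximize their weights. We use the model of \citet{freeman}, in which experts maximize selection probabilities, with the forward-looking objectives of \citet{frongillo}. Our definition of truthfulness follows \citet{komiyama}, with belief independence removed and adaptive strategies allowed. For general beliefs, we know of no earlier lower bound, and of no upper bound beyond the myopic case and the use of delay. Our results concern full-information feedback.

\paragraph{Forecasting competitions.}
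\citet{witkowski} study the selection of one winner after all forecasts have been submitted. They define robust incentive compatibility, which allows arbitrary joint beliefs about outcomes and rivals' reports. They relax it to belief independence to obtain a mechanism that is accurate in the limit. \citet{correlated} give an approximately truthful competition for events with limited block correlation.

\paragraph{Truthful calibration.}
\citet{gokul} prove that no sequential calibration measure is exactly truthful, complete and sound, although exponentially good approximations exist. We take two ideas from their work. The first is their peeling lemma. It attaches different continuations to the two outcomes of a round, and then applies the uniqueness of proper scoring rules \citep{savage} to show that the incentive in that round cannot depend on the continuation. Lemma~\ref{lem:peeling} is a quantitative version of this step that also covers rivals' reports. The second idea is to add a proper score with vanishing weight, which we use in Section~\ref{sec:approx}.

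\paragraph{Other techniques.}
Delays are a standard defense against non-myopic agents; see \citet{haghtalab}. Our mechanism uses the linear update of \citet{freeman}, which comes from wagering mechanisms \citep{lambert}. It overweights recent observations, as optimistic online learning does \citep{rakhlin}. The mechanism for a known discount factor uses promised utilities \citep{spear}.

\section{Technical Overview}

\subsection{Lower Bounds}

\paragraph{Peeling.}
Fix a round $t$. An expert may believe that one future follows $y_t=1$ and an unrelated future follows $y_t=0$. Her payoff must be a proper scoring rule for $y_t$ for every such pair of futures. A proper scoring rule is determined, up to a constant, by its payoffs on one outcome. Hence the value of a better forecast in round $t$ is the same for all futures.

\paragraph{Affinity.}
We apply this observation to experts who in each round either know the outcome or know nothing. The value of knowing $y_t$ cannot depend on which later outcomes the expert knows. Her selection probability is therefore an \emph{affine} function of her record over the last $H$ rounds.

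\paragraph{Regret.}
A non-negative affine function cannot separate a perfect record from a record that is three quarters perfect by more than a factor $4/3$. We repeatedly let about a third of the experts stay perfect for $H$ rounds, while the others miss a quarter of those rounds. The mechanism cannot move its weight fast enough. It loses a constant per round for $\Omega(\log N)$ such phases.

\subsection{Upper Bounds}

\paragraph{Linearized weights.}
The lower bound suggests the form of the mechanism: it may depend on old rounds arbitrarily, but should depend on recent rounds affinely. We therefore replace exponential weights by their linearization around an earlier point. The resulting error is quadratic in the recent scores, and it can be far larger than the regret we want.

To pay for it, we multiply the slope on the current block of rounds by four. A steeper slope earns a surplus proportional to the variance of the experts' \emph{block totals}. This surplus covers the linearization error. Its price is only the sum of the \emph{per-round} variances, which is the usual cost of exponential weights.

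\paragraph{Known discounting.}
When $\gamma$ is known, the mechanism can offset a future reward by a smaller penalty now, so that discounted payoffs do not change. This requires it to move briefly against the evidence. A Markov chain whose correlation decays at rate $\gamma$ shows that the resulting loss is necessary.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\sm(z)_i=e^{z_i}/\sum_je^{z_j}$. For a distribution $q$ on $[N]$, we regard vectors in $\mathbb R^N$ as random variables and write $\E_q$, $\Var_q$ and $\Cov_q$ accordingly.

\subsection{Online Selection}

There are $N\ge2$ experts and $T$ rounds. In round $t$, the experts simultaneously submit reports $r_{i,t}\in[0,1]$, and then an outcome $y_t\in\{0,1\}$ is revealed. Expert $i$ obtains the score $g_{i,t}=1-(r_{i,t}-y_t)^2$. The history $h_t$ lists all reports and outcomes before round $t$.

\begin{definition}[Mechanism and regret]
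A mechanism assigns to each history $h_t$, for $t\in[T+1]$, a distribution $p_t$ from which an expert is selected. Its regret is
\[
\Reg=\sup\Bigl(\max_i\sum_{t=1}^Tg_{i,t}-\sum_{t=1}^T\langle p_t,g_t\rangle\Bigr),
\]
where the supremum is over all sequences of reports and outcomes.
\end{definition}

The last distribution $p_{T+1}$ affects only the experts' payoffs. We set $p_\tau=0$ for $\tau>T+1$. The following lower bound is classical \citep{cbl} and does not involve incentives.

\begin{lemma}\label{lem:classical}
Every mechanism has $\Reg\ge\frac14\sqrt{Tk}$, where $k=\min\{T,\lfloor\log_2N\rfloor\}$.
\end{lemma}

\begin{proof}
Split $[T]$ into $k$ intervals of length at least $T/(2k)$. Let the experts realize all $2^k$ ways of reporting a constant bit on each interval, and let the outcomes be fair coins. The mechanism scores $T/2$ in expectation. By Khintchine's inequality, the best expert scores at least $T/2+(k/2)\sqrt{T/(4k)}$ in expectation.
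\end{proof}

\subsection{Beliefs and Truthfulness}

An expert is uncertain about both the outcomes and her rivals. As in \citep{witkowski,komiyama}, she does not expect her own reports to influence either.

\begin{definition}[Beliefs and strategies]
A belief of expert $i$ at history $h_t$ is a finitely supported joint distribution of $(r_{-i,s},y_s)_{s\ge t}$. A strategy chooses each report $r_{i,s}$, for $s\ge t$, as a function of $(r_{-i,u},y_u)_{t\le u<s}$. The truthful strategy reports the conditional probability of $y_s=1$ given these variables.
\end{definition}

Finite support only avoids questions of measurability. Our positive results hold for general distributions with the same proofs.

An expert's patience is described by weights $\alpha=(\alpha_1,\dots,\alpha_T)\ge0$. At history $h_t$, her utility is $\sum_k\alpha_kp_{t+k,i}$.

\begin{definition}[Truthfulness]
The advantage $\Adv(\alpha)$ of a mechanism is the supremum, over experts, histories, beliefs and strategies, of the expected utility of the strategy minus that of the truthful strategy. The mechanism is truthful for $\alpha$ if $\Adv(\alpha)=0$.
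\end{definition}

We consider two families of weights.

\begin{definition}[Lookahead and discounting]
A mechanism is \emph{truthful for lookahead $H$} if it is truthful for every $\alpha$ with $\alpha_k=0$ for all $k>H$. It is \emph{truthful for discount factor $\gamma\in(0,1]$} if it is truthful for $\alpha_k=\gamma^{k-1}$. We write $\Adv(\gamma)$ for the advantage under these weights.
\end{definition}

Lookahead $1$ is the myopic setting of \citet{freeman}. Lookahead $T$ is the setting of \citet{komiyama} without belief independence.

\section{Impossibility for Forward-Looking Experts}\label{sec:impossibility}

We first show that the incentive in one round cannot depend on the future. We then deduce that selection probabilities are affine, and that affinity causes regret. All three steps allow an error term, which is needed in Section~\ref{sec:quantitative}.

\subsection{Peeling Off One Round}

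Fix weights $\alpha$, an expert $i$, and a history $h_t$. A \emph{scenario} $\omega$ consists of the other experts' reports in round $t$ and a belief about the later rounds. Let $A_b^\omega(r)$ be the expected utility of expert $i$ in scenario $\omega$ if she reports $r$ in round $t$, the outcome is $y_t=b$, and she is truthful afterward. The quantity
\[
I_b^\omega=A_b^\omega(b)-A_b^\omega(1/2)
\]
is the value of having predicted the outcome.

\begin{lemma}[Quantitative peeling]\label{lem:peeling}
For every $b\in\{0,1\}$ and all scenarios $\omega,\omega'$,
\[
\bigl|I_b^\omega-I_b^{\omega'}\bigr|\le8\sqrt{\|\alpha\|_1\Adv(\alpha)} .
\]
If $\Adv(\alpha)=0$, then also $I_b^\omega\ge0$.
\end{lemma}

\begin{proof}
We treat $b=1$; the other case is symmetric. Write $B=\|\alpha\|_1$ and $\eps=\Adv(\alpha)\le B$. Fix any scenario $\omega_0$, and put $f=A_0^{\omega_0}$, $\phi=A_1^\omega$ and $\psi=A_1^{\omega'}$. These functions take values in $[0,B]$.

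Consider the belief under which $y_t\sim\Ber(\beta)$, scenario $\omega_0$ occurs if $y_t=0$, and scenario $\omega$ occurs if $y_t=1$. Comparing the truthful strategy with a deviation in round $t$ alone gives
\begin{equation}\label{eq:proper}
(1-\beta)f(\beta)+\beta\phi(\beta)\ge(1-\beta)f(r)+\beta\phi(r)-\eps
\qquad(\beta,r\in[0,1]).
\end{equation}
The same inequality holds with $\psi$ in place of $\phi$. Taking $\beta=1$ and $r=1/2$ proves the second claim.

Let $1/2\le u<v\le1$. Apply \eqref{eq:proper} to $\phi$ with $(\beta,r)=(u,v)$, and to $\psi$ with $(\beta,r)=(v,u)$. This yields
\begin{align*}
\phi(v)-\phi(u)&\le(1/u-1)\bigl(f(u)-f(v)\bigr)+2\eps,\\
\psi(v)-\psi(u)&\ge(1/v-1)\bigl(f(u)-f(v)\bigr)-2\eps.
\end{align*}
Now move from $1/2$ to $1$ through the reports $u_0,\dots,u_m$ defined by $1/u_j=2-j/m$. Subtract the two inequalities for each consecutive pair and sum. All terms telescope, so
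\[
I_1^\omega-I_1^{\omega'}\le\frac{f(1/2)-f(1)}m+4m\eps\le\frac Bm+4m\eps .
\]
If $\eps=0$, let $m\to\infty$. Otherwise take $m=\lceil\sqrt{B/(4\eps)}\rceil$, which gives the bound $4\sqrt{B\eps}+4\eps\le8\sqrt{B\eps}$. Exchanging $\omega$ and $\omega'$ completes the proof.
\end{proof}

\subsection{From Truthfulness to Affinity}

Our hard instances are described by a matrix $x\in\{0,1\}^{N\times T}$ with columns $x_t$. The outcomes are independent fair bits. If $x_{i,t}=1$, expert $i$ is \emph{informed} in round $t$ and reports $y_t$. Otherwise she reports $1/2$.

Let $P_\tau(x)$ be the expectation of $p_\tau$ over the outcomes. It depends only on the columns before $\tau$. The scores $g_{i,t}=(3+x_{i,t})/4$ are deterministic, so every $x$ satisfies
\begin{equation}\label{eq:regret-x}
\max_i\sum_{t=1}^Tx_{i,t}-\sum_{t=1}^T\langle P_t(x),x_t\rangle\le4\Reg .
\end{equation}
For a function $F$ of $x$, let $\partial_{i,t}F$ be its value at $x_{i,t}=1$ minus its value at $x_{i,t}=0$.

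\begin{lemma}[Rounds do not interact]\label{lem:interact}
Let $U_{t,i}=\sum_k\alpha_kP_{t+k,i}$. For all $i$, all $t<s$ and all $x$,
\[
|\partial_{i,s}\partial_{i,t}U_{t,i}(x)|\le8\sqrt{\|\alpha\|_1\Adv(\alpha)} .
\]
If $\Adv(\alpha)=0$, then also $\partial_{i,t}U_{t,i}\ge0$ for all $t$.
\end{lemma}

\begin{proof}
Condition on $y_1,\dots,y_t$. This fixes $h_t$, the outcome $b=y_t$, and the other experts' reports in round $t$. Condition further on the outcomes of the later rounds in which $i$ is informed. The conditional law of the future outcomes and rivals' reports is a belief, and the future reports of $i$ are truthful for it. Indeed, her informed rounds are now deterministic, and each other outcome is a fair bit independent of the past.

Thus, given $y_1,\dots,y_t$, the difference $\partial_{i,t}U_{t,i}$ is an average of $I_b^\omega$ over scenarios $\omega$. Changing $x_{i,s}$ changes only the distribution of $\omega$. Both claims follow from Lemma~\ref{lem:peeling} after averaging over $y_1,\dots,y_t$.
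\end{proof}

The next definition isolates the property that causes regret.

\begin{definition}[Affinity]
A mechanism is $(H,\delta)$-affine if $|\partial_{i,s}\partial_{i,t}P_{\tau,i}(x)|\le\delta$ for all $i$ and $x$, whenever $\tau-H\le t<s<\tau$.
\end{definition}

\subsection{From Affinity to Regret}

\begin{lemma}[Affine mechanisms learn slowly]\label{lem:slow}
Let $2\le n\le N$. If a mechanism is $(H,\delta)$-affine and $nH^2\delta\le1$, then
\[
\Reg\ge\frac1{80}\min\bigl\{T,\ H\lfloor\log_3(2n-1)\rfloor\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor\log_3(2n-1)\rfloor$ and $a_j=(3^{m-j}+1)/2$ for $0\le j\le m$. Then $a_0\le n$, $a_m=1$ and $a_{j-1}=3a_j-1$. Fix a set $A_0$ of $a_0$ experts, and let $A_j$ be a uniformly random $a_j$-element subset of $A_{j-1}$.

Phase $j$ consists of the rounds $(j-1)H<t\le jH$ in $[T]$. During this phase,
\begin{itemize}
\item experts in $A_j$ are always informed;
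\item experts in $A_{j-1}\setminus A_j$ are informed independently with probability $3/4$ in each round;
\item all other experts are uninformed.
\end{itemize}
After phase $m$, everyone is informed. The expert in $A_m$ is thus informed in every round.

Fix a round $\tau$ in phase $j$, and condition on $A_{j-1}$ and on the earlier phases. For $S\subseteq A_{j-1}$ of any size, let $\mu_i(S)$ be the expectation of $P_{\tau,i}$ when phase $j$ is run with $S$ in the role of $A_j$. We claim that every $i\in A_{j-1}\setminus S$ satisfies
\begin{equation}\label{eq:growth}
\mu_i(S\cup\{i\})\le\tfrac43\mu_i(S)+\tfrac18H^2\delta .
\end{equation}

To see this, fix the other rows. Let $\varphi(\rho)\ge0$ be the expectation of $P_{\tau,i}$ when $i$ is informed independently with probability $\rho$ in each round of the phase. The second derivative of $\varphi$ is a sum of at most $H^2$ expected mixed differences, so $|\varphi''|\le H^2\delta$. Therefore
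\[
\varphi(3/4)\ge\tfrac34\varphi(1)+\tfrac14\varphi(0)-\tfrac3{32}H^2\delta .
\]
Dropping $\varphi(0)$ and averaging over the other rows proves \eqref{eq:growth}.

Now let $i$ be a uniform element of $A_j$, and put $S=A_j\setminus\{i\}$. Given $S$, the expert $i$ is uniform on $A_{j-1}\setminus S$, a set of size $2a_j$. Since $\sum_l\mu_l(S)=1$, we have $\E\mu_i(S)\le1/(2a_j)$. By \eqref{eq:growth}, the expected probability assigned to $A_j$ in round $\tau$ is at most
\[
a_j\Bigl(\frac43\cdot\frac1{2a_j}+\frac{H^2\delta}8\Bigr)\le\frac23+\frac18=\frac{19}{24}.
\]

Given $A_j$ and the earlier columns, each expert outside $A_j$ is uninformed in round $\tau$ with probability at least $1/4$. Hence $\E\langle P_\tau,x_\tau\rangle\le1-5/96$ in each of the first $\min\{T,mH\}$ rounds. The lemma follows from \eqref{eq:regret-x}, because $5/384>1/80$.
\end{proof}

Combining the lemmas gives our two impossibility results.

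\begin{theorem}[Lookahead]\label{thm:lookahead-lower}
Every mechanism that is truthful for lookahead $H$ satisfies
\[
\Reg\ge\frac1{80}\min\bigl\{T,\ H\lfloor\log_3(2N-1)\rfloor\bigr\}.
\]
\end{theorem}

\begin{proof}
For $\tau-H\le t<\tau$, apply Lemma~\ref{lem:interact} with all weight on the lag $k=\tau-t$. This shows that the mechanism is $(H,0)$-affine. Now use Lemma~\ref{lem:slow} with $n=N$.
\end{proof}

\begin{theorem}[Unknown discount factor]\label{thm:unknown}
If a mechanism is truthful for $T$ distinct discount factors, then $\Reg\ge T/80$.
\end{theorem}

\begin{proof}
Fix $i$, $x$ and $t<s$. The expression
\begin{equation}\label{eq:poly}
D(\gamma)=\sum_{k\ge0}D_k\gamma^k,\qquad D_k=\partial_{i,s}\partial_{i,t}P_{t+1+k,i}(x),
\end{equation}
is a polynomial of degree less than $T$. By Lemma~\ref{lem:interact}, it vanishes at every discount factor for which the mechanism is truthful. All its coefficients are therefore zero, and the mechanism is $(T,0)$-affine. Lemma~\ref{lem:slow} completes the proof.
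\end{proof}

These proofs use beliefs under which rivals may be better informed about the current outcome. Appendix~\ref{app:outcomes} shows that correlation among the outcomes alone already forces regret $\Omega(\min\{T,H\})$ for lookahead $H$.

\section{Quantitative Lower Bounds for Approximate Truthfulness}\label{sec:quantitative}

The proof of Theorem~\ref{thm:unknown} uses the fact that a polynomial with many roots is zero. A polynomial that is merely small on an interval has small low-order coefficients. This gives a lower bound on the advantage.

\begin{theorem}[Regret versus advantage]\label{thm:quantitative}
Let $\gamma_0\in(0,1)$ and $\kappa=\min\{\gamma_0,1/2000\}$. Suppose that $\Reg<T/80$, and put $H=\lfloor80\Reg\rfloor+1$. Then
\[
\sup_{0<\gamma\le\gamma_0}\Adv(\gamma)\ge\frac{(\kappa/121)^{2H}}{2048H^4}=\exp\bigl(-O_{\gamma_0}(\Reg)\bigr).
\]
\end{theorem}

\begin{proof}
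Let $\eps$ be the supremum, and let $D$ be any polynomial of the form \eqref{eq:poly}. Its coefficients satisfy $|D_k|\le2$. For $\gamma\le\kappa$, the weights have total at most $2$. Lemma~\ref{lem:interact} and continuity therefore give $|D|\le\delta_0:=8\sqrt{2\eps}$ on $[0,\kappa]$.

Let $d=2H$ and $Q(u)=\sum_{k\le d}D_k\kappa^ku^k$. Then $|Q|\le\delta_0+4\kappa^{2H}$ on $[0,1]$. We interpolate $Q$ at the nodes $j/d$, for $0\le j\le d$. The absolute values of the coefficients of the $j$th Lagrange polynomial sum to at most $(2d)^d/(j!(d-j)!)$. Summing over $j$ gives $(4d)^d/d!\le11^d$. Hence, for every $k<H$,
\[
|D_k|\le\kappa^{-H}121^H(\delta_0+4\kappa^{2H})
=(121/\kappa)^H\delta_0+4(121\kappa)^H
\le(121/\kappa)^H\delta_0+\frac1{4H^2}.
\]
The last step uses $121\kappa\le1/16$ and $16^H\ge16H^2$.

We have $H\le T$ and $H/80>\Reg$. By Lemma~\ref{lem:slow} with $n=2$, the mechanism is not $(H,1/(2H^2))$-affine. Thus $(121/\kappa)^H\delta_0>1/(4H^2)$, which rearranges to the stated bound. Finally, $H=O(\Reg)$ because $\Reg\ge1/4$ by Lemma~\ref{lem:classical}.
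\end{proof}

\section{Truthful Mechanisms from Linearized Weights}\label{sec:mechanism}

We now match the lower bounds. We first construct an exactly truthful mechanism for a given lookahead, and then adapt it to unknown discount factors.

\subsection{Exact Truthfulness for Bounded Lookahead}

Divide the rounds into blocks $B_k=\{(k-1)H+1,\dots,kH\}$. Let $G_k=\sum_{t\in B_k\cap[T]}g_t$ and $S_k=G_1+\dots+G_k$, with $G_0=S_0=S_{-1}=0$. Set
\[
\eta=\min\Bigl\{\sqrt{\frac{2\ln N}T},\ \frac1{5H}\Bigr\}.
\]
For a round $t\in B_k$, define
\[
q^k=\sm(\eta S_{k-2}),\qquad d_t=G_{k-1}+4\sum_{s\in B_k,\ s<t}g_s,
\]
and select expert $i$ with probability
\begin{equation}\label{eq:mechanism}
p_{t,i}=q^k_i\Bigl(1+\eta\bigl(d_{t,i}-\langle q^k,d_t\rangle\bigr)\Bigr).
\end{equation}
The entries of $d_t$ lie in $[0,5H]$, so $p_t$ is a probability distribution. It can be computed in $O(N)$ arithmetic operations per round.

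\begin{theorem}[Linearized weights]\label{thm:mechanism}
Mechanism \eqref{eq:mechanism} is truthful for lookahead $H$. Moreover, for $t<\tau\le\min\{t+H,T+1\}$, any strategy that misreports with positive probability in rounds $t,\dots,\tau-1$ strictly lowers $\E p_{\tau,i}$. Its regret satisfies
\[
\Reg\le\sqrt{2T\ln N}+5H\ln N .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: truthfulness.} Let $\tau\in B_k$ and $\tau-H\le t<\tau$. Then $t>(k-2)H$, so $q=q^k$ is determined by $h_t$. Write
\[
p_{\tau,i}=q_i+\eta q_i(1-q_i)\,d_{\tau,i}-\eta q_i\sum_{j\ne i}q_jd_{\tau,j}.
\]
The last sum does not depend on the strategy of $i$. Each score $g_{i,s}$ with $t\le s<\tau$ appears in $d_{\tau,i}$ with the fixed coefficient $1$ or $4$. If $b_s$ is the truthful report, then reporting $r_{i,s}$ lowers $\E g_{i,s}$ by exactly $\E(r_{i,s}-b_s)^2$. Since $0<q_i<1$, both incentive claims follow.

\emph{Step 2: the mechanism's score.} Let $v_k=\Var_{q^k}(G_k)$ and $v_0=0$. By \eqref{eq:mechanism}, we have $\langle p_t,g_t\rangle=\E_{q^k}g_t+\eta\Cov_{q^k}(d_t,g_t)$. With all sums taken over $B_k\cap[T]$,
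\[
2\sum_{s<t}\Cov_{q^k}(g_s,g_t)=v_k-\sum_t\Var_{q^k}(g_t).
\]
Each variance on the right is at most $1/4$. Writing $C_k=\E_{q^k}G_k+\eta\Cov_{q^k}(G_{k-1},G_k)$, we obtain
\begin{equation}\label{eq:score}
\sum_{t\in B_k\cap[T]}\langle p_t,g_t\rangle\ge C_k+2\eta v_k-\frac\eta2\,|B_k\cap[T]| .
\end{equation}

\emph{Step 3: the potential.} Let $\Phi_k=\eta^{-1}\ln\sum_ie^{\eta S_{k,i}}$. We use one fact repeatedly. If $q'$ is proportional to $qe^{\theta W}$, where $W\in[0,H]^N$ and $0\le\theta\le\eta$, then $q'\le e^{1/5}q$ coordinatewise. Consequently $\Var_{q'}(X)\le e^{1/5}\Var_q(X)$ for every $X$.

Since $e^z\le1+z+z^2$ for $|z|\le1$,
\[
\Phi_k-\Phi_{k-1}=\frac1\eta\ln\E_{q^{k+1}}e^{\eta G_k}
\le\E_{q^{k+1}}G_k+\eta\Var_{q^{k+1}}(G_k)
\le\E_{q^{k+1}}G_k+e^{1/5}\eta v_k .
\]
To bound the first term, let $q_\theta$ be proportional to $q^ke^{\theta G_{k-1}}$, and put $\psi(\theta)=\E_{q_\theta}G_k$. Then $q_\eta=q^{k+1}$ and $\psi(0)+\eta\psi'(0)=C_k$. For $\theta\in[0,\eta]$,
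\[
\psi''(\theta)=\E_{q_\theta}\Bigl[(G_{k-1}-\E_{q_\theta}G_{k-1})^2(G_k-\E_{q_\theta}G_k)\Bigr]
\le H\Var_{q_\theta}(G_{k-1})\le He^{2/5}v_{k-1}.
\]
The last step applies the fact above twice; it is trivial for $k=1$, because $G_0=0$. Taylor's theorem and $\eta H\le1/5$ now give
\begin{equation}\label{eq:potential}
\Phi_k-\Phi_{k-1}\le C_k+e^{1/5}\eta v_k+\frac{e^{2/5}}{10}\eta v_{k-1}.
\end{equation}

\emph{Step 4: summation.} Sum \eqref{eq:score} and \eqref{eq:potential} over the blocks. Since $e^{1/5}+e^{2/5}/10<2$, the surplus in \eqref{eq:score} covers both error terms in \eqref{eq:potential}. The initial potential is $(\ln N)/\eta$, and the final potential is at least the best total score. Hence $\Reg\le(\ln N)/\eta+\eta T/2$. Substituting $\eta$ finishes the proof.
\end{proof}

Every mechanism has regret at most $T$. Together with Lemma~\ref{lem:classical} and Theorem~\ref{thm:lookahead-lower}, this determines the optimal rate.

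\begin{corollary}[Optimal regret for lookahead $H$]
The smallest regret of a mechanism that is truthful for lookahead $H$ is $\Theta(\min\{T,\sqrt{T\log N}+H\log N\})$.
\end{corollary}

\subsection{Approximate Truthfulness for Unknown Discounting}\label{sec:approx}

A discounting expert puts exponentially little weight on rounds beyond the lookahead, so her advantage under \eqref{eq:mechanism} is small. We also want her optimal reports to be close to her beliefs. Following \citet{gokul}, we add a proper score with small weight. Let $w_1$ be uniform, and define
\begin{equation}\label{eq:mix}
w_{t+1,i}=\frac1N\Bigl(1+g_{i,t}-\frac1N\sum_jg_{j,t}\Bigr),\qquad
\widetilde p_t=\Bigl(1-\frac1T\Bigr)p_t+\frac1T\,w_t .
\end{equation}
The vector $w_t$ is the distribution given by an equal-stakes wagering rule \citep{lambert}.

\begin{theorem}[Exponentially small advantage]\label{thm:approx}
Let $p$ be mechanism \eqref{eq:mechanism}. Then $\widetilde p$ has regret at most $\sqrt{2T\ln N}+5H\ln N+1$. For every $\gamma\in(0,1)$, it satisfies the following.
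\begin{enumerate}
\item $\Adv(\gamma)\le\gamma^H/(1-\gamma)$.
\item At every history and under every belief, the first report of any optimal strategy is within $\zeta=\sqrt{2NT\gamma^H/(1-\gamma)}$ of the truthful report.
\end{enumerate}
\end{theorem}

\begin{proof}
Mixing with $w$ changes the total score by at most $1$.

Consider a strategy at $h_t$ whose first report is $r$, when the truthful report is $b$. By Theorem~\ref{thm:mechanism}, it does not raise $\E p_{t+k,i}$ for any $k\le H$. The later terms $p_{t+k,i}$ have total weight at most $\gamma^H/(1-\gamma)$. The strategy does not raise any $\E w_{t+k,i}$, and it lowers $\E w_{t+1,i}$ by $(N-1)(r-b)^2/N^2$. Its gain over the truthful strategy is therefore at most
\[
\frac{\gamma^H}{1-\gamma}-\frac{(r-b)^2}{2NT}.
\]
Both claims follow, since an optimal strategy has non-negative gain.
\end{proof}

If all experts play optimally and have discount factors at most $\gamma$, then evaluating the best expert by her beliefs, rather than her reports, adds at most $2T\zeta$ to the regret.

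Taking $H=\lceil\sqrt{T/\ln N}\rceil$, for $\ln N\le T$, gives the optimal non-strategic regret $O(\sqrt{T\log N})$. For fixed $N$ and $\gamma$, both the advantage and $\zeta$ are then $\exp(-\Omega(\sqrt T))$. By Theorem~\ref{thm:quantitative}, no mechanism with regret $O(\sqrt T)$ has advantage $\exp(-\omega(\sqrt T))$ uniformly over $\gamma\le\gamma_0$.

\section{A Known Discount Factor}\label{sec:discount}

Theorem~\ref{thm:unknown} requires truthfulness for many discount factors at once. For a single one, exact truthfulness is possible. Throughout this section, $\gamma\in(0,1)$ and $L=1/(1-\gamma)$.

\begin{theorem}[Known discount factor]\label{thm:discount}
The smallest regret of a mechanism that is truthful for discount factor $\gamma$ is $\Theta(\min\{T,\sqrt{LT\log N}\})$.
\end{theorem}

\subsection{The Upper Bound}

If $L\ln N>T$, the uniform distribution suffices. Otherwise let $\eta=\sqrt{\ln N/(4LT)}\le1/(2L)$. Let $\Lambda_{i,s}=\sum_{u\le s}(1-g_{i,u})$ be the cumulative loss, which is zero for $s\le0$. For $t\in[T+2]$, define
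\[
z_{t,i}=-\min\Bigl\{\eta\Lambda_{i,t-2},\ \frac{T+2-t}{2L}\Bigr\},\qquad u_t=\sm(z_t).
\]
The vector $u_{t+1}$ is determined by $h_t$, and $u_{T+2}$ is uniform. For $t\in[T+1]$, the mechanism plays
\[
p_t=L(u_t-\gamma u_{t+1})=u_{t+1}+L(u_t-u_{t+1}).
\]
Every coordinate of $z_{t+1}-z_t$ lies in $[-\eta,1/(2L)]$. Hence $u_{t+1}\le e^{1/L}u_t\le u_t/\gamma$, and $p_t$ is a probability distribution.

The discounted payoffs telescope:
\[
\sum_{k=1}^{T+1-t}\gamma^{k-1}p_{t+k}=L\bigl(u_{t+1}-\gamma^{T+1-t}u_{T+2}\bigr).
\]
The right-hand side is fixed at $h_t$, so the mechanism is truthful. Mixing with $w$ as in \eqref{eq:mix} makes the incentive strict and adds at most $1$ to the regret.

For $t\le T+1-2\eta LT$, the minimum in both $z_t$ and $z_{t+1}$ is attained by its first argument. Then $u_{t+1}$ is the distribution that exponential weights would use in round $t$, and $u_{t+1}\ge e^{-\eta}u_t$. In such a round, $p_t$ loses at most $\eta L$ more than $u_{t+1}$. There are at most $2\eta LT$ other rounds. Exponential weights has regret at most $(\ln N)/\eta+\eta T/8$ \citep{cbl}. Therefore
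\[
\Reg\le\frac{\ln N}\eta+4\eta LT=4\sqrt{LT\ln N}.
\]

\subsection{The Lower Bound}

Fix a mechanism that is truthful for $\gamma$. We draw the rows of $x$ independently. Expert $N$ is informed independently with probability $1/2$ in each round. Each other expert has one of two types.
\begin{itemize}
\item With probability $8/9$ she is \emph{weak}: she is informed independently with probability $1/4$ in each round.
\item With probability $1/9$ she is \emph{streaky}: her row is $x_{i,t}=(1+\sigma_t)/2$. Here $\sigma_1$ is a uniform sign. Each later $\sigma_t$ copies $\sigma_{t-1}$ with probability $\gamma$, and is a fresh uniform sign otherwise.
\end{itemize}
We show that whatever the mechanism gains by following streaks, it loses on weak experts.

\paragraph{The affine form.}
Fix $i<N$, and let $z$ denote her row. Let $\bar P_\tau(z)$ be the average of $P_{\tau,i}$ over the other rows, and put $U_t=\sum_{\tau>t}\gamma^{\tau-t-1}\bar P_\tau$. Since $\bar P_\tau$ depends only on $z_1,\dots,z_{\tau-1}$, we have $\partial_{i,s}U_t=\gamma^{s-t}\partial_{i,s}U_s$ for $s\ge t$. By Lemma~\ref{lem:interact}, all mixed differences of $U_1$ therefore vanish. Thus $c_s=\partial_{i,s}U_s$ is a non-negative constant, and
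\begin{equation}\label{eq:affine}
U_t(z)=U_t(z_1,\dots,z_{t-1},0,\dots,0)+\sum_{s=t}^T\gamma^{s-t}c_sz_s .
\end{equation}
The first term on the right is non-negative.

\paragraph{A weak expert.}
Let $M_i=\sum_{\tau=1}^{T+1}\E[\bar P_\tau\mid\text{weak}]$. By \eqref{eq:affine},
\[
M_i\ge\E[U_1\mid\text{weak}]\ge\frac14\sum_s\gamma^sc_s,
\qquad
LM_i\ge\sum_{t=1}^T\E[U_t\mid\text{weak}]\ge\frac L4\sum_s(1-\gamma^s)c_s .
\]
Hence $\sum_sc_s\le8M_i$. Moreover,
\begin{equation}\label{eq:weak}
\sum_{t=1}^T\E\bigl[\bar P_t(z_t-\tfrac12)\mid\text{weak}\bigr]
=-\frac{M_i}4+\frac14\E[\bar P_{T+1}\mid\text{weak}].
\end{equation}

\paragraph{A streaky expert.}
Condition on $i$ being streaky, and extend her chain to time $T+1$. The variables $\xi_1=\sigma_1$ and $\xi_s=\sigma_s-\gamma\sigma_{s-1}$ are martingale differences, and $\sigma_t=\sum_{s\le t}\gamma^{t-s}\xi_s$. Using $\E[\bar P_t\xi_t]=0$ and then \eqref{eq:affine},
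\[
\sum_{t=1}^{T+1}\E[\bar P_t\sigma_t]
=\gamma\sum_{s=1}^T\E[\xi_sU_s]
=\frac\gamma2\sum_{u=1}^Tc_u\sum_{s\le u}\gamma^{2(u-s)}\E\xi_s^2
=\frac\gamma2\sum_{u=1}^Tc_u\le4M_i .
\]
The last equality holds because the inner sum equals $\E\sigma_u^2=1$. It follows that
\begin{equation}\label{eq:streaky}
\sum_{t=1}^T\E\bigl[\bar P_t(z_t-\tfrac12)\mid\text{streaky}\bigr]
\le2M_i+\frac12\E[\bar P_{T+1}\mid\text{streaky}].
\end{equation}

\paragraph{Conclusion.}
Average \eqref{eq:weak} and \eqref{eq:streaky} with weights $8/9$ and $1/9$. The terms involving $M_i$ cancel. The corresponding sum for expert $N$ is zero. Summing over all experts gives
\[
\E\sum_{t=1}^T\langle P_t,x_t\rangle\le\frac T2+\frac12 .
\]

Let $X_i=\sum_tx_{i,t}$. The variable $X_N$ has mean $T/2$ and is independent of the others. Jensen's inequality and \eqref{eq:regret-x} yield
\[
4\Reg\ge\E\max_{i<N}(X_i-T/2)_+-\frac12 .
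\]
Take $k=\min\{T,\max\{1,\lfloor\log_{11}(N-1)\rfloor\}\}$. By Lemma~\ref{lem:streak} in Appendix~\ref{app:streak}, each $i<N$ independently satisfies
\[
X_i-T/2\ge\tfrac1{10}\min\{T,\sqrt{kLT}\}
\]
with probability at least $11^{-k}/18$. Since $(N-1)11^{-k}\ge1/11$, some expert does so with probability at least $1-e^{-1/198}$. Finally, $\Reg\ge1/4$ by Lemma~\ref{lem:classical}, which absorbs the term $1/2$. Thus $\Reg=\Omega(\min\{T,\sqrt{LT\log N}\})$. This completes the proof of Theorem~\ref{thm:discount}.\qed

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system. It has not been independently reviewed.

\appendix

\section{Correlation Among Outcomes Alone}\label{app:outcomes}

This appendix shows that regret linear in the lookahead is unavoidable even when an expert is certain of her rivals' reports. The proof is a direct application of the comparison lemma of \citet[Appendix~A]{gokul}, which we restate. The main text does not depend on it.

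\begin{lemma}[\citet{gokul}]\label{lem:comparison}
Let $C:[0,1]^m\times\{0,1\}^m\to\mathbb R_{\ge0}$. Suppose that, under every distribution on $\{0,1\}^m$, reporting the conditional means minimizes $\E C$ among all non-anticipating strategies. Then, for $0<b<a<1$ and independent $\Ber(a)$ outcomes $y$,
\[
\E\,C(b,\dots,b;y)\le\frac{a(1-b)}{b(1-a)}\,\E\,C(a,\dots,a;y).
\]
\end{lemma}

\begin{proposition}
Suppose that a mechanism is truthful for lookahead $H$ under all beliefs in which the other experts always report $1/2$. Then $\Reg\ge\min\{T,H+1\}/96$.
\end{proposition}

\begin{proof}
Let $m=\min\{T,H+1\}$, and let the outcomes be independent $\Ber(3/4)$. When everyone reports $1/2$, some expert $i$ has $\sum_{\tau\le m}\E(1-p_{\tau,i})\ge m/2$.

Fix the others' reports at $1/2$. For $2\le\tau\le m$, the function $1-p_{\tau,i}$ of her first $\tau-1$ reports and the outcomes satisfies the hypothesis of Lemma~\ref{lem:comparison}. Apply the lemma with $a=3/4$ and $b=1/2$, for which the factor is $3$. The term $\tau=1$ does not depend on any report. Thus, when $i$ reports $3/4$ in the first $m$ rounds,
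\[
\sum_{\tau\le m}\E(1-p_{\tau,i})\ge m/6 .
\]
In each of these rounds her expected score exceeds every other expert's by $1/16$. Let everyone report $1/2$ afterward. The expected regret against $i$ is at least $m/96$.
\end{proof}

\section{Anti-Concentration for a Streaky Expert}\label{app:streak}

This appendix proves the tail estimate used in Section~\ref{sec:discount}.

\begin{lemma}\label{lem:streak}
Let $(\sigma_t)$ be the sign chain of a streaky expert, and let $L=1/(1-\gamma)$. For every $k\in[T]$,
\[
\Pr\Bigl[\sum_{t=1}^T\sigma_t\ge\frac15\min\{T,\sqrt{kLT}\}\Bigr]\ge\frac12\cdot11^{-k}.
\]
\end{lemma}

\begin{proof}
Partition $[T]$ into $k$ non-empty intervals of lengths $m_j\le2T/k$. The times at which a fresh sign is drawn cut interval $j$ into $J_j$ runs, and $\E J_j\le1+m_j/L$. By Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{eq:runs}
\sum_jm_jJ_j\le2T\Bigl(1+\frac{2T}{kL}\Bigr)\le6T\max\Bigl\{1,\frac T{kL}\Bigr\}.
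\end{equation}
Condition on any set of refresh times for which \eqref{eq:runs} holds.

The sum $Y_j$ over interval $j$ is now a combination of independent uniform signs, with the run lengths as coefficients. Its variance $s_j^2$ is at least $m_j^2/J_j$, and $\E Y_j^4\le3s_j^4$. The Paley--Zygmund inequality and symmetry give $\Pr[Y_j\ge s_j/2]\ge3/32>1/11$.

These $k$ events are increasing in the signs. By Harris's inequality \citep{harris}, increasing events in independent variables are positively correlated. All $k$ events therefore occur together with probability at least $11^{-k}$. In that case, Jensen's inequality and \eqref{eq:runs} give
\[
\sum_t\sigma_t\ge\frac12\sum_j\frac{m_j}{\sqrt{J_j}}
\ge\frac{T^{3/2}}{2\bigl(\sum_jm_jJ_j\bigr)^{1/2}}
\ge\frac{\min\{T,\sqrt{kLT}\}}{2\sqrt6}.
\]
Since $2\sqrt6<5$, the lemma follows.
\end{proof}

\end{document}
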